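# Simpler Proofs for Edit Distance and FFT with Asymmetric Read and Write Costs

Claude

*Autonomous unpublished manuscript*

## Abstract

The $(M,\omega)$-ARAM has a small memory of $M$ words and a large memory in which a write costs $\omega$ times as much as a read. Blelloch, Fineman, Gibbons, Gu and Shun showed that in this model the edit distance and the longest common subsequence length can be computed with cost $O(mn\omega/(M\min(\omega^{1/3},\sqrt M)))$. They also showed that FFT and sorting networks require cost $\Omega(\omega n\log n/\log(\omega M))$. We give simpler proofs of both results.

For edit distance, we replace their path-sketch data structure by one integer per block of the grid. The same proof raises the term $\sqrt M$ to $M$. For FFT and sorting networks, we replace their partitioning and weighting arguments by a single count of subsets.

## 1 Introduction

When writing is expensive, it can be cheaper to recompute a value than to store it. How much must an algorithm write down to make recomputation efficient? And how can one show that recomputation will not help much? Blelloch et al. [4] studied both questions in the $(M,\omega)$-ARAM. Their main algorithmic theorem [4, Theorem 4] concerns edit distance (ED) and longest common subsequence (LCS). Their leading lower bounds [4, Theorems 1 and 2] concern FFT and sorting networks. This paper proves all three theorems from first principles and at full strength (Table 1). We do not revisit their other results.

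**Table 1: The proofs compared.**

| problem | ingredients in [4] | replaced by | section |
|---|---|---|---|
| FFT | partition into subcomputations; fractional weights; an extremal bound for trees | one subset count | 3 |
| sorting networks | the same partition; a separate counting argument | the same subset count | 3 |
| ED, LCS | input-dependent segments; lists of sketches that are extended, copied and spliced; an induction bounding their number | one threshold per fixed segment; one monotonicity lemma | 4 |

ED and LCS are shortest-path problems in a grid, and a distance is cheap to recompute once we know roughly where its path runs. The algorithm of [4] builds and stores these rough routes. We observe that, because shortest paths need not cross, a route is identified by the *sum* of its coordinates. The dynamic program can carry this sum as a tie-breaker, and a small table turns a sum back into a route. To recover discarded distances, we try all the sums. Since no routes are written, the bound improves for long strings when $\omega\gg M^{3/2}$.

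For the lower bounds, we let each vertex of the network copy one of its predecessors. Each write then depends on a single read, so only a few reads matter, and there are few ways to choose them.

**Related Work.** We know of no proofs of these theorems other than those of [4]; see also Gu's thesis [7]. The later framework of Blelloch and Gu [5] for write-efficient dynamic programming does not cover edit distance.

From [4] we keep tiles, superrows, and recomputation by column sweeps. We also keep the use of noncrossing paths, which appears earlier in work such as Schmidt's [11]. The sublinear-space LCS algorithm of Kiyomi, Horiyama and Otachi [10] takes an entrywise optimum over guessed fixed segments, and encodes known distances as differences along a boundary. We use both devices. Position-dependent weights that measure area are a known way to isolate paths in grids [2, 6], and our tie-breaker is a rounded version of them. The step we believe to be new is decoding a route from its rounded area with a table of thresholds.

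Bounding the I/O cost of FFT by counting permutations is due to Aggarwal and Vitter [1]. Bilardi, Scquizzato and Silvestri [3] count the switch settings of a single FFT DAG, but their count assumes no recomputation. Permutations are counted under asymmetric costs in the sorting-network proof of [4] and by Jacob and Sitchinava [9]. Our addition is an encoding that permits recomputation and does not divide the computation into phases.

## 2 Model and Preliminaries

The $(M,\omega)$-ARAM has a *small-memory* of $M$ words and an unbounded *large-memory*. Words have logarithmic length. A computation with $R$ reads from and $W$ writes to large-memory has *ARAM cost* $Q=R+\omega W$, where $\omega\ge1$ is an integer. Its *time* $T$ is $Q$ plus the number of small-memory operations. We take $M$ to be at least a suitable constant, so that small-memory can hold the registers of a program. Logarithms are base 2.

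In a DAG computation, values are atomic and a vertex is evaluated from the values of all its predecessors. As in the pebble game of [8], an execution is a *schedule*: a sequence of steps at specified addresses. Each step either copies a vertex value or evaluates a vertex (or comparator) within small-memory. Vertices may be evaluated any number of times. A *transfer* is a read from or a write to large-memory.

Inputs start and outputs finish in large-memory. For $n\ge 2M$ outputs this convention affects only constants, since enforcing it adds at most $2\omega M$ to a cost that is already at least $\omega(n-M)$.

## 3 Lower Bounds

A *switching network* is a DAG whose non-input vertices are grouped into pairs, called *switches*, such that the two vertices of a switch have the same two predecessors. A *setting* matches the vertices of each switch to these predecessors in one of the two possible ways. If each vertex copies its matched predecessor, then each output is a copy of an input. We say that the setting *realizes* this map from outputs to inputs.

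**Lemma 1.** *If the settings of a switching network realize $N$ distinct maps, then every schedule for it has*
$$Q\ \ge\ \frac{\omega\log N}{2\log(e\omega M/2)} .$$

*Proof.* Fix the schedule. Choose a setting, and run the schedule with each vertex copying its matched predecessor. Every write can now be traced back, through copies in small-memory, to exactly one read. Call a read *useful* if some write is traced to it, and *live* from the time it occurs until the last such write. There are at most $W$ useful reads.

At any moment the live reads have copies in distinct cells of small-memory, so at most $M$ are live. Going through the useful reads in order, we can therefore give each a color in $\{1,\dots,M\}$ that no other currently live read has. Give each write the color of its read, and record the set of all resulting pairs (transfer, color).

This record determines the realized map. Indeed, the schedule fixes all addresses, and each write stores the value fetched by the latest earlier read of its color. So the contents of large-memory can be reconstructed step by step.

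The record is a subset of size at most $2W\le t:=2Q/\omega$ of a fixed set of size $(R+W)M\le U:=QM$. Since $t\le U$,
$$N\le\sum_{i\le t}\binom Ui\le\Big(\frac Ut\Big)^{t}\Big(1+\frac tU\Big)^{U}\le\Big(\frac{eU}{t}\Big)^{t}=\Big(\frac{e\omega M}{2}\Big)^{2Q/\omega}.\qquad\square$$

**FFT.** For $n$ a power of two, the FFT DAG has vertices $(i,j)$ with $0\le i\le\log n$ and $0\le j<n$. The predecessors of $(i+1,j)$ are $(i,j)$ and $(i,j\oplus2^i)$.

**Theorem 1 (FFT Lower Bound).** *Every schedule for the $n$-input FFT DAG has $Q=\Omega(\omega n\log n/\log(\omega M))$ and $T=\Omega(Q+n\log n)$.*

*Proof.* The pairs $\{(i+1,j),(i+1,j\oplus 2^i)\}$ form $\frac n2\log n$ switches. A setting divides the vertices into $n$ disjoint input-output paths. Each path is determined by its ends, because bit $i$ of the second coordinate can change only between levels $i$ and $i+1$. Hence distinct settings realize distinct maps, and Lemma 1 applies with $\log N=\frac n2\log n$. The time bound follows because all $n\log n$ non-input vertices must be evaluated. $\square$

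**Sorting Networks.** A comparator is a switch whose two vertices hold the minimum and the maximum of their predecessors.

**Theorem 2 (Sorting Lower Bound).** *Every schedule for an $n$-input sorting network has $Q=\Omega(\omega n\log n/\log(\omega M))$ and $T=\Omega(Q+n\log n)$.*

*Proof.* Each ordering of $n$ distinct keys induces a setting that sorts it, so Lemma 1 applies with $N\ge n!$. For the same reason there are at least $\log n!$ comparators to evaluate. $\square$

## 4 Longest Common Subsequence and Edit Distance

Let the two input strings have lengths $m$ and $n$. We prove the following theorem.

**Theorem 3.** *Let $1\le\mu\le M$, and put $k_T=\min((\omega/M)^{1/3},\mu)$ and $k_Q=\min(\omega^{1/3},\mu)$. The ED and the length of the LCS can be computed*

1. *in time $T=O(mn+mn\omega/(k_TM))$, if $m,n=\Omega(k_TM)$;*
2. *with ARAM cost $Q=O(mn\omega/(k_QM))$, if $m,n=\Omega(k_QM)$.*

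The case $\mu=\sqrt M$ is Theorem 4 of [4], and $\mu=M$ gives the improvement.

**Overview.** Consider the grid on $\{0,\dots,m\}\times\{0,\dots,n\}$ with edges directed right, down, and diagonally down-right. For ED, a diagonal has weight $0$ if its two characters match, and every other edge has weight $1$. For LCS these weights are $-1$ and $0$. The distance from $(0,0)$ to $(m,n)$ is then the ED, or the negated LCS length.

Let $b\ge 2$ be an integer that is a sufficiently small constant fraction of $M$, and let $k$ be an integer with $1\le k\le b$. Cover the grid with *tiles* of $kb$ rows and $kb$ columns, truncated at the edge of the grid. Neighboring tiles share a boundary row or column. We process the tiles in row-major order. For each tile, the distances on its top row and left column are available, and we must write those on its bottom row and right column.

Fix a tile, and number its rows and columns from $0$, starting at its top-left corner $o$. Regard each edge along the top row or left column as having weight equal to the known distance at its head minus that at its tail. Distances from $o$ within the tile then equal the true distances minus that of $o$. This holds on those two sides by telescoping, and elsewhere because the shortest-path recurrence is unchanged. From now on, all paths start at $o$.

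**Routes and keys.** Row $sb$ of the tile is *superrow* $s$. Its vertices in the columns $j$ with $\lfloor j/b\rfloor=c$ form the *segment* $S(s,c)$. Both $s$ and $c$ lie in $\{0,\dots,k-1\}$, and we consider only nonempty segments. A path ending on superrow $s$ has *route* $(c_0,\dots,c_s)$ if, for each $r$, its last vertex on superrow $r$ lies in $S(r,c_r)$. Routes are nondecreasing.

Give a *toll* of $c$ to every vertical or diagonal edge leaving a vertex of $S(s,c)$, and a toll of $0$ to all other edges. The *length* of a path is the pair (total weight, total toll), and lengths are compared lexicographically. Let $D(v)=(d(v),\tau(v))$ be the least length of a path to $v$, and call a path attaining it *optimal*. Thus $d(v)$ is the ordinary distance from $o$. Prefixes of optimal paths are optimal, and $D$ obeys the usual shortest-path recurrence.

The *key* of $v\in S(s,c)$ is $\kappa(v)=\tau(v)+c$. If an optimal path to $v$ has route $(c_0,\dots,c_s)$, then
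$$\kappa(v)=c_0+\dots+c_s\in\{0,\dots,k^2-1\}.\tag{1}$$

**Lemma 2.** *If $v\in S(s,c)$ and $v'\in S(s,c')$ with $c<c'$, then $\kappa(v)<\kappa(v')$.*

*Proof.* Take optimal paths $P$ to $v$ and $P'$ to $v'$, and let $z$ be their last common vertex. Up to $z$, both pay toll $\tau(z)$.

After $z$, the path $P$ stays to the left of $P'$. To check this, let $x_i$ and $x'_i$ be their last columns on row $i$, so that $x_{sb}<x'_{sb}$. If $x_i>x'_i$ for some row $i$ at or below $z$, take the largest such $i$. Then $x'_i+1\le x_i\le x_{i+1}\le x'_{i+1}$. So $P'$ also visits $(i+1,x_{i+1})$, contrary to the choice of $z$.

Thus each toll that $P$ pays after $z$ is at most the corresponding toll of $P'$. Hence $\tau(v)\le\tau(v')$, and adding $c<c'$ gives the claim. $\square$

All we store about a segment is its *threshold*
$$\theta(s,c)=\max\{\kappa(v):v\in S(s,c)\}.$$
Put $\theta(s,-1)=-1$. By Lemma 2 the thresholds increase with $c$, and for every $v$ on superrow $s$,
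$$v\in S(s,c)\iff\theta(s,c-1)<\kappa(v)\le\theta(s,c).\tag{2}$$

**Evaluating a route.** A *sweep* runs the shortest-path recurrence column by column in a rectangle of at most $b+1$ rows, given values on its top row. It holds two columns and at most $b$ characters of the vertical string in small-memory. Let a *unit* mean $O(b^2)$ small-memory operations and $O(b)$ reads. A sweep that is $t$ segments wide takes $t$ units, $O(b)$ words, and no writes.

To *evaluate* a nondecreasing sequence $(c_0,\dots,c_s)$, begin with the known values of $D$ on $S(0,c_0)$. For $r=1,\dots,s$, sweep the rectangle between superrows $r-1$ and $r$ that spans segments $c_{r-1},\dots,c_r$. On its top row, use the current values on $S(r-1,c_{r-1})$ and $\infty$ elsewhere. Keep only the resulting values on $S(r,c_r)$.

By induction on $r$, each $v\in S(s,c_s)$ receives the least length of a path to $v$ with the given route. The evaluation takes one unit to start and $\sum_{r=1}^s(c_r-c_{r-1}+1)<2k$ units for the sweeps.

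**Recovering a segment.** Suppose the thresholds of superrows $0,\dots,s$ have been written. The procedure $\mathrm{Recover}(s,c)$ makes the following trial for each integer $a$ with $\theta(s,c-1)<a\le\theta(s,c)$.

1. Put $a_s=a$. For $r=s,\dots,0$, find the index $c_r$ with $\theta(r,c_r-1)<a_r\le\theta(r,c_r)$, and put $a_{r-1}=a_r-c_r$.
2. If all these indices exist and $c_0\le\dots\le c_s$, evaluate $(c_0,\dots,c_s)$.

Every trial has $c_s=c$. The procedure maintains and returns the entrywise minimum of the evaluations.

**Lemma 3.** *$\mathrm{Recover}(s,c)$ returns $D$ on $S(s,c)$, using $O(b)$ words and no writes. Calling it once for each segment of a superrow takes $O(k^3)$ units in total.*

*Proof.* Let $v\in S(s,c)$. Every finite value computed for $v$ is the length of a path to $v$, so it is at least $D(v)$.

Now take an optimal path to $v$, and let $v_r$ be its last vertex on superrow $r$. By (2), one of the trials has $a_s=\kappa(v)$. If $a_r=\kappa(v_r)$, then (2) shows that step 1 finds the segment containing $v_r$. For $r\ge 1$, applying (1) to the prefixes ending at $v_r$ and $v_{r-1}$ then gives $a_{r-1}=\kappa(v_{r-1})$. So this trial evaluates the route of the optimal path and obtains $D(v)$.

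Scanning the thresholds in step 1 takes $O(k^2)=O(kb)$ reads and operations, so a whole trial takes $O(k)$ units. The route and the running minima occupy $O(k+b)=O(b)$ words. The ranges of $a$ for different $c$ are disjoint subsets of $\{0,\dots,k^2-1\}$, so a superrow needs at most $k^2$ trials. $\square$

**Processing a tile.** First write $\theta(0,c)=c$ for each $c$. Then, for $s=0,1,\dots$, sweep the full width of the tile from superrow $s$ down to superrow $s+1$, or to the last row if that comes first. Whenever the sweep enters a new segment $S(s,c)$ of its top row, obtain the values there from $\mathrm{Recover}(s,c)$. Write each threshold $\theta(s+1,c)$ as its segment is completed. Also write the distances on the bottom row and right column of the tile as they are reached, adding back the true distance of $o$.

**Corollary 1.** *If $1\le k\le M$ and $m,n=\Omega(kM)$, then the ED and the length of the LCS can be computed with $O(mnk^2)$ small-memory operations, $O(mnk^2/M)$ reads, and $O(mn/(kM))$ writes.*

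*Proof.* Replacing $k$ by $\min(\lfloor k\rfloor,b)$ changes it by a constant factor, so assume that $k$ is an integer at most $b$. By Lemma 3 and induction on $s$, each full-width sweep computes $D$ exactly, and so writes correct thresholds and distances. The sweep and one call to Recover together use $O(b)$ words, which fit in small-memory.

A tile has at most $k$ superrows, so it takes $O(k^4)$ units. It writes at most $k^2$ thresholds and $2kb$ distances, which is $O(kb)$ words. There are $O(mn/(kb)^2)$ tiles, and $b=\Theta(M)$. $\square$

*Proof of Theorem 3.* For the ARAM cost, apply Corollary 1 with $k=k_Q$. Since $k^3\le\omega$, we have $k^2/M\le\omega/(kM)$, so $Q=O(mn\omega/(kM))$.

For the time, suppose first that $k_T\ge1$, and take $k=k_T$. Since $k^3\le\omega/M$, we have $k^2\le\omega/(kM)$, so $T=O(mn\omega/(kM))$.

If $k_T<1$, then $\omega<M$, and we show that $T=O(mn)$. When $m,n\ge b$, this is Corollary 1 with $k=1$. Otherwise one sweep, with the shorter string vertical, solves the problem in time $O(mn)$. Writing the answer adds $\omega\le(k_TM)^2=O(mn)$. $\square$
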